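\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sHom}{\mathcal Hom}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{maintheo*}{Main Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
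\newtheorem{exam}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\newtheorem{conv}[theo]{Convention}

\title{A short computation of the Witt groups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balmer and Calm\`es that even
Young diagrams index an explicit basis of the total Witt group of a
split Grassmann bundle over a regular base. We stratify the
Grassmannian using every second member of a complete flag. Each
stratum either belongs to an even diagram or contributes nothing, and
no connecting homomorphism has to be computed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Chow group of a Grassmannian has one generator for each Young
diagram, as one sees from the Schubert cells. Balmer and
Calm\`es~\cite{BC} discovered that only a few of these generators
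survive in Witt theory, because the cells are linked by non-zero
connecting homomorphisms. We show here that a coarser stratification
makes these homomorphisms disappear. This gives a short proof of their
theorem, with the same hypotheses and the same basis.

\begin{maintheo*}[Balmer--Calm\`es; see Thm.\,\ref{main_thm} and Cor.\,\ref{count_cor}]
Let $X$ be a separated regular noetherian $\bbZ[\frac12]$-scheme of
finite Krull dimension, let $d,e\geqslant1$, and let $\cV$ be a vector
bundle of rank $d+e$ on $X$ with a complete flag of subbundles. Each
even Young diagram $\Lambda$ in the $(d\times e)$-frame defines a Witt
class $\phi(\Lambda)$ on $\Gr_X(d,\cV)$, by push-forward from a
desingularization of its Schubert variety. These classes form a basis
of the total Witt group of $\Gr_X(d,\cV)$ over that of~$X$. Their
number is $2\binom{d'+e'}{d'}$, where $d'=\lfloor d/2\rfloor$ and
$e'=\lfloor e/2\rfloor$.
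\end{maintheo*}

The word ``total'' means that the groups $\W^i(-,L)$ are considered
for all shifts~$i$ and all line bundles~$L$. A diagram is \emph{even}
if the lattice path separating it from the rest of the frame runs an
even distance between any two consecutive turns.

Here is the idea of the proof. Let $\cV_1\subset\cV_2\subset\cdots$ be
the flag, and let $L$ be the $l$-th power of the determinant of the
tautological bundle, times a line bundle from~$X$. \emph{Keep only the
$\cV_j$ with $j\equiv e+l \pmod 2$}, and stratify the Grassmannian by
the dimensions of the intersections with these. The successive
quotients of the remaining flag have rank at most two, so each stratum
is an iterated affine bundle over a product of projective lines. The
parity of $j$ has been chosen so that $L$, corrected by the normal
bundle of the stratum, has odd degree on each of these lines. A
stratum involving such a line therefore contributes nothing. The other
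strata correspond exactly to the even diagrams for the twist~$L$. Each
contributes one generator, which extends to the whole Grassmannian
as~$\phi(\Lambda)$. So all the localization sequences split.

\smallbreak

We now compare this with earlier work. The proof in~\cite{BC} is an
induction on $d+e$. It uses the description of the connecting
homomorphism by a blow-up from~\cite{BCconn}, a second blow-up to
evaluate it on the generators, and the formalism of~\cite{BCbases} to
carry bases through the induction, with separate arguments for $d=1$
and $e=1$. None of these steps is needed below. Huang and
Xie~\cite{HX} recover the theorem by extending the blow-up method to
Hermitian $K$-theory. In characteristic zero, the groups can also be
computed from semi-orthogonal decompositions of the derived category
of the Grassmannian, see Rohrbach~\cite{Ro} and Sood and Xu~\cite{SX}.
Over~$\mathbb C$, Zibrowius~\cite{Zi} obtains them from topological
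$KO$-theory.

Several of our ingredients are borrowed. Stratifications by position
relative to a partial flag are classical, see Karpenko~\cite{Ka}. The
vanishing for projective lines is a case of Walter's projective bundle
theorem~\cite{Wa}, and we include the standard argument for it.
Calm\`es and Fasel~\cite{CF} already used Walter's theorem to show that
many twisted Witt groups of flag varieties are zero. The closest
precedent for our geometry is Yang's work on Milnor--Witt motives of
Grassmannians over a field, which uses a subspace of codimension two
and the resulting piece $\bbP^1\times\Gr(d-1,d+e-2)$,
see~\cite[Prop.\,3.1]{Ya}. Even diagrams and the classes
$\phi(\Lambda)$ are due to Balmer and Calm\`es. What we add is the
observation that a single stratification, adapted to the twist,
separates the even Schubert cells from strata with trivial Witt
groups, and so yields the basis directly.

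\smallbreak

Sections~\ref{flag_sec} and~\ref{young_sec} contain a formula for
canonical bundles and a reformulation of evenness.
Section~\ref{witt_sec} states the four general properties of Witt
groups that we quote, and proves the vanishing for projective lines.
The classes $\phi(\Lambda)$ are defined in Section~\ref{gen_sec} and
the strata are studied in Section~\ref{strat_sec}. The theorem is
proved in Section~\ref{main_sec}, and the basis is counted in
Section~\ref{final_sec}. From \cite{BC} and~\cite{BCbases} we take only
definitions.

\section{Flag schemes and their canonical bundles}
\label{flag_sec}

One family of flag schemes will provide both the strata and the
desingularized Schubert varieties.

\begin{conv}
We keep $X$, $d$, $e$ and $\cV$ as in the Main Theorem. Working on one
component at a time, we take $X$ connected. We put $n=d+e$ and denote
the flag by $0=\cV_0\subset\cV_1\subset\dots\subset\cV_n=\cV$. A
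\emph{subbundle} is locally a direct summand. Thus a map of vector
bundles is the inclusion of a subbundle exactly when it is injective
on all fibres. Pull-backs of bundles are omitted from the notation,
and Picard groups are written additively. For a morphism $f:Y'\to Y$
of smooth $X$-schemes, we set
$\omega_f=\omega_{Y'/Y}=\omega_{Y'/X}\otimes\omega_{Y/X}^{-1}$.

Let $\pi:G=\Gr_X(d,\cV)\to X$ be the Grassmannian of subbundles of
rank~$d$, let $\cP$ be its tautological bundle and let
$\Delta=\det\cP$. Then $\Pic(G)=\Pic(X)\oplus\bbZ\Delta$. The
\emph{parity} of a line bundle on $G$ is its coefficient of $\Delta$
modulo~$2$.
\end{conv}

\begin{defi}
The \emph{level} of a point $(x,y)\in\bbZ^2$ is $x+y$. A \emph{chain}
is a sequence $c$ of points $(d_a,e_a)\in\bbZ^2$,
$0\leqslant a\leqslant r$, such that
$$
0=d_0\leqslant d_1\leqslant\dots\leqslant d_r=d
\qquad\text{and}\qquad
0=e_0\leqslant e_1\leqslant\dots\leqslant e_r\leqslant e\,.
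$$
We write $n_a=d_a+e_a$ for the levels and put $m_a=d_a-d_{a-1}$. Let
$\Fl(c)$ be the $X$-scheme of flags
$0=\cP_0\subset\cP_1\subset\dots\subset\cP_r$ in which $\cP_a$ is a
subbundle of $\cV_{n_a}$ of rank~$d_a$. Let $f_c:\Fl(c)\to G$ send a
flag to~$\cP_r$. On $\Fl(c)$ we have the line bundles
$A_a=\det(\cP_a/\cP_{a-1})$ and $B_a=\det(\cV_{n_a}/\cP_a)$, whose
classes satisfy
\begin{equation}
\label{AB_eq}
\Delta=A_1+\dots+A_r
\qquad\text{and}\qquad
B_a=\det\cV_{n_a}-(A_1+\dots+A_a)\,.
\end{equation}
\end{defi}

\begin{lemm}
\label{can_lem}
The scheme $\Fl(c)$ is smooth and proper over $X$, of relative
dimension $\sum_a m_ae_a$. In $\Pic(\Fl(c))/2$ we have
\begin{equation}
\label{can_eq}
\omega_{f_c}=\sum_{a=1}^r(e_aA_a+m_aB_a)+n\Delta+d\det\cV\,.
\end{equation}
\end{lemm}

\begin{proof}
Given $\cP_1,\dots,\cP_{a-1}$, to choose $\cP_a$ is to choose a
subbundle of rank $m_a$ in $\cV_{n_a}/\cP_{a-1}$. Hence $\Fl(c)$ is a
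tower of Grassmann bundles. The relative tangent bundle of the $a$-th
stage is $\sHom(\cP_a/\cP_{a-1},\cV_{n_a}/\cP_a)$, of rank $m_ae_a$
and determinant $m_aB_a-e_aA_a$. The tangent bundle
$\sHom(\cP,\cV/\cP)$ of $G$ over $X$ has determinant
$d\det\cV-n\Delta$. Add these determinants modulo~$2$.
\end{proof}

\section{Even Young diagrams as lattice paths}
\label{young_sec}

We recall the even diagrams of~\cite[\S\,2]{BC} and describe them by
the levels at which their boundary turns.

\begin{defi}
A \emph{diagram} is a sequence of integers
$\Lambda=(\Lambda_1,\dots,\Lambda_d)$ with
$e\geqslant\Lambda_1\geqslant\dots\geqslant\Lambda_d\geqslant0$. It is
drawn in the upper left corner of a frame of height $d$ and width~$e$.
Let $|\Lambda|=\sum\Lambda_i$, let $\rho(\Lambda)$ be the number of
non-zero $\Lambda_i$, and let
$$
t(\Lambda)=\Lambda_1+\rho(\Lambda)\ \in\ \bbZ/2\,.
$$
We place the point $(x,y)$ at distance $x$ from the top of the frame
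and at distance $y$ from its \emph{right} side. The \emph{path} of
$\Lambda$ is the monotone lattice path from $(0,0)$ to $(d,e)$ whose
$i$-th vertical edge lies on the line $y=e-\Lambda_i$. Every monotone
lattice path from $(0,0)$ to $(d,e)$ comes from a unique diagram.

A \emph{turn} is a point where the path changes direction. There is at
least one, and the turns cut the path into \emph{segments}. The first
and the last segment run along the frame. The others do not, and are
called \emph{inner}. The diagram is \emph{even} if all inner segments
have even length.
\end{defi}

\begin{defi}
\label{lchain_def}
Let $l\in\bbZ/2$. The \emph{$l$-levels} are $0$, $n$ and the integers
$j\equiv e+l\pmod2$ between them. An \emph{$l$-chain} is a chain whose
levels $n_0<\dots<n_r$ are exactly the $l$-levels. Each difference
$n_a-n_{a-1}$ is $1$ or $2$. In the second case $n_a-1$ is not an
$l$-level, so
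\begin{equation}
\label{two_eq}
n_a-n_{a-1}=2\quad\Longrightarrow\quad n_a\equiv e+l\pmod 2\,.
\end{equation}
A step $(d_a-d_{a-1},e_a-e_{a-1})$ of an $l$-chain is thus horizontal,
vertical or equal to $(1,1)$. In the last case we call it
\emph{diagonal}. See Figure~\ref{chain_fig}.
\end{defi}

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[x=0.6cm,y=-0.6cm]
\fill[black!25] (0,0)--(5,0)--(5,2)--(1,2)--(1,4)--(0,4)--cycle;
\draw (0,0) rectangle (5,4);
\draw[dashed] (3,0)--(5,2) (1,0)--(5,4) (0,1)--(3,4) (0,3)--(1,4);
\draw[very thick] (5,0)--(5,2)--(1,2)--(1,4)--(0,4);
\foreach \u/\v in {5/0,5/2,3/2,1/2,1/4,0/4} \fill (\u,\v) circle (2.2pt);
\node[above] at (5,0) {$(0,0)$};
\node[below] at (0,4) {$(d,e)$};
\begin{scope}[xshift=5cm]
\draw (0,0) rectangle (5,4);
\draw[dashed] (3,0)--(5,2) (1,0)--(5,4) (0,1)--(3,4) (0,3)--(1,4);
\draw[very thick] (5,0)--(4,1)--(2,1)--(2,3)--(1,4)--(0,4);
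\foreach \u/\v in {5/0,4/1,2/1,2/3,1/4,0/4} \fill (\u,\v) circle (2.2pt);
\node[above] at (5,0) {$(0,0)$};
\node[below] at (0,4) {$(d,e)$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Two $1$-chains for $(d,e)=(4,5)$, with the levels $2,4,6,8$
dashed. The first belongs to the even diagram $(5,5,1,1)$. The second
has two diagonal steps.}
\label{chain_fig}
\end{figure}

\begin{lemm}
\label{even_lem}
A diagram $\Lambda$ is even with $t(\Lambda)=l$ if and only if all its
turns lie at $l$-levels. The points of its path at the $l$-levels then
form an $l$-chain $c_\Lambda$, and $\Lambda\mapsto c_\Lambda$ is a
bijection from these diagrams to the $l$-chains without diagonal step.
\end{lemm}

\begin{proof}
The length of a segment is the difference between the levels of its
ends. So $\Lambda$ is even if and only if the levels of its turns all
have the same parity. In that case any two turns are congruent
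modulo~$2$ in each coordinate. Some turn has $x=\rho(\Lambda)$ and
some turn has $y=e-\Lambda_1$: take $(0,e)$ if $\Lambda$ is empty, and
otherwise the lower right corners of the last non-zero row and of the
last row of length~$\Lambda_1$. The common parity is therefore
$e+t(\Lambda)$, which proves the first claim. For the second, join the
consecutive points of a chain by straight lines. This identifies the
$l$-chains without diagonal step with the paths that turn only at
$l$-levels.
\end{proof}

\section{Witt groups and projective lines}
\label{witt_sec}

In this section, schemes are smooth, separated, of finite type and of
constant relative dimension over~$X$. We write $\Db(Y)$ for the
bounded derived category of vector bundles on~$Y$, and $\W^i(Y,L)$ for
its Witt group with respect to the duality $\sHom(-,L)$ shifted $i$
times~\cite{Ba}. We use the following general facts.

\begin{enumerate}
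\item[(W1)] \emph{Products}~\cite{GN}. There are associative products
$$\W^i(Y,L)\times\W^j(Y,L')\to\W^{i+j}(Y,L\otimes L'),$$
compatible with pull-backs. An isomorphism of line bundles
$M^{\otimes2}\simeq N$ defines an element of $\W^0(Y,N)$, which we
call a \emph{rank one class}. Multiplication by it is an isomorphism
$\W^i(Y,L)\simeq\W^i(Y,N\otimes L)$. (These are the ``alignment
isomorphisms'' of~\cite{BCbases}.)
\smallbreak
\item[(W2)] \emph{Homotopy invariance}~\cite{Gi1}. If $p:Y'\to Y$ is
an affine bundle, that is, a torsor under a vector bundle, then
$p^*:\W^i(Y,L)\to\W^i(Y',L)$ is bijective.
\smallbreak
\item[(W3)] \emph{Push-forwards}~\cite{CH}. A proper morphism
$f:Y'\to Y$ of relative dimension $-s$ induces
$f_*:\W^{i-s}(Y',\omega_f\otimes L)\to\W^i(Y,L)$. These maps respect
composition and commute with restriction to open subschemes of~$Y$.
They satisfy $y\cdot f_*(z)=\pm f_*(f^*y\cdot z)$, with a sign
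depending only on the degrees.
\smallbreak
\item[(W4)] \emph{Localization and d\'evissage}~\cite{Ba,Gi2}. For a
closed immersion $\iota:Z\to Y$ of codimension $s$ with complement
$U$, there is a long exact sequence
$$
\cdots\to\W^{i-1}(U,L)\to\W^{i-s}(Z,\omega_\iota\otimes L)
\xrightarrow{\iota_*}\W^i(Y,L)\to\W^i(U,L)\to\cdots
$$
\end{enumerate}

The next lemma is due to Walter~\cite{Wa}.

\begin{lemm}
\label{P1_lem}
Let $\cE$ be a vector bundle of rank two on $Y$, and let $\cO(-1)$ be
the tautological bundle of $q:\bbP=\Gr_Y(1,\cE)\to Y$. Then
$\W^i(\bbP,M\otimes\cO(k))=0$ for every line bundle $M$ on $Y$, every
odd $k$ and every~$i$.
\end{lemm}

\begin{proof}
By (W1) we may take $k=-1$. Write $\#$ for the duality defining the
group and $\varpi$ for its biduality isomorphism. Let $\cA$ and $\cB$
be the essential images of the functors $q^*$ and
$q^*(-)\otimes\cO(-1)$ from $\Db(Y)$ to $\Db(\bbP)$. They are stable
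under shifts and are exchanged by~$\#$. Since $Rq_*\cO(-1)=0$, we have
$\Hom(\cA,\cB)=0$.

Put $\cQ=\cE/\cO(-1)$. Beilinson's resolution
$\cO(-1)\boxtimes\cQ^{-1}\to\cO$ of the diagonal of $\bbP\times_Y\bbP$
shows that every $F\in\Db(\bbP)$ is the cone of a morphism
$$
q^*Rq_*(F\otimes\cQ^{-1})\otimes\cO(-1)\longrightarrow q^*Rq_*F\,.
$$
So there is an exact triangle
\begin{equation}
\label{tri_eq}
A\xrightarrow{\ \alpha\ }F\xrightarrow{\ \beta\ }B\longrightarrow A[1]
\qquad\text{with }A\in\cA\text{ and }B\in\cB\,.
\end{equation}
Consider two such triangles and a morphism $F\to F'$. Because
$\Hom(\cA,\cB)=0$, a unique $A\to A'$ makes the first square commute
and a unique $B\to B'$ makes the second square commute. By the axiom
TR3 and this uniqueness, the third square commutes as well. If
$F\to F'$ is invertible, so are the two other maps.

Now let $\varphi:F\to F^\#$ be a symmetric isomorphism, so that
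$\varphi^\#\varpi_F=\varphi$. The dual triangle
$B^\#\to F^\#\to A^\#\to B^\#[1]$ is again of the form~\eqref{tri_eq}.
Thus $\varphi$ induces an isomorphism $B\simeq A^\#$, and we may assume
that $B=A^\#$ and $\beta=\alpha^\#\varphi$. Then
$\beta^\#\varpi_A=\varphi^\#\varpi_F\,\alpha=\varphi\,\alpha$. So the
triple $(\varpi_A,\varphi,\mathrm{id})$ makes the first two squares
commute, and is therefore an isomorphism from~\eqref{tri_eq} to its
dual. This says that $A$ is a Lagrangian of $(F,\varphi)$ in the sense
of~\cite{Ba}. Hence the Witt class of $(F,\varphi)$ is zero.
\end{proof}

\section{Construction of the basis}
\label{gen_sec}

We recall the classes of~\cite[\S\,4]{BC} and check that they exist.

\begin{defi}
For a diagram $\Lambda$, consider the chain formed by $(0,0)$ and the
lower ends of the vertical segments of its path. Denote its flag
scheme by $\Fl(\Lambda)$ and the morphism to $G$ by~$f_\Lambda$. This
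is the desingularized Schubert variety used in~\cite{BC}. For this
chain $\sum m_ae_a=de-|\Lambda|$, so $f_\Lambda$ is proper of relative
dimension~$-|\Lambda|$.
\end{defi}

\begin{prop}
\label{twist_prop}
If $\Lambda$ is even, then
$\omega_{f_\Lambda}=\rho(\Lambda)\det\cV+t(\Lambda)\Delta$ in
$\Pic(\Fl(\Lambda))/2$.
\end{prop}

\begin{proof}
We evaluate~\eqref{can_eq}, writing $\rho=\rho(\Lambda)$. The integers
$e_1,\dots,e_r$ differ by lengths of inner segments, so they all have
the parity of $e_1=e-\Lambda_1$. Hence
$\sum e_aA_a=(e-\Lambda_1)\Delta$.

The integer $m_a$ is the length of a vertical segment, so it is even
unless $e_a=0$ or $e_a=e$. If $e_a=0$, then $B_a=0$. The case $e_a=e$
occurs exactly when $\rho<d$ and $a=r$, and then $m_a=d-\rho$ and
$B_a=\det\cV-\Delta$. So $\sum m_aB_a=(d-\rho)(\det\cV-\Delta)$ in all
cases. Adding $n\Delta+d\det\cV$ to these two sums gives
$\rho\det\cV+(\Lambda_1+\rho)\Delta$ modulo~$2$.
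\end{proof}

\begin{defi}
\label{gen_def}
Let $\Lambda$ be even. Choose a line bundle $L_\Lambda$ on $G$ of
class $\rho(\Lambda)\det\cV+t(\Lambda)\Delta$ in $\Pic(G)/2$. By
Proposition~\ref{twist_prop} we can choose a rank one class
$u_\Lambda\in\W^0(\Fl(\Lambda),\omega_{f_\Lambda}\otimes L_\Lambda)$.
Set
$$
\phi(\Lambda)=(f_\Lambda)_*(u_\Lambda)\ \in\ \W^{|\Lambda|}(G,L_\Lambda)\,.
$$
\end{defi}

\section{The stratification}
\label{strat_sec}

Throughout this section $l\in\bbZ/2$ is fixed and $n_0<\dots<n_r$ are
the $l$-levels. The bundles $\cE_a=\cV_{n_a}/\cV_{n_{a-1}}$ have rank
one or two.

\begin{defi}
A point of $G$ is a subspace $P$ of the fibre of $\cV$ over its
residue field. The integers $d_a=\dim(P\cap\cV_{n_a})$ and
$e_a=n_a-d_a$ form an $l$-chain, the \emph{type} of the point.

For an $l$-chain $c$, let $S(c)\subset G$ be the locally closed
subscheme on which each map $\cP\to\cV/\cV_{n_a}$ has constant rank
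$d-d_a$. This means that the minors of that size generate the unit
ideal and that the larger ones vanish. The points of $S(c)$ are those
of type~$c$. Over $S(c)$, the kernel $\cP\cap\cV_{n_a}$ is a subbundle
of rank $d_a$ whose formation commutes with base change.
\end{defi}

\begin{prop}
\label{strata_prop}
The morphism $\cP\mapsto(\cP\cap\cV_{n_a})_a$ identifies $S(c)$ with
the open subscheme of $\Fl(c)$ on which all the maps
$\cP_a/\cP_{a-1}\to\cE_a$ are inclusions of subbundles. The resulting
morphism
$$
p:\ S(c)\longrightarrow
Y(c):=\Gr_X(m_1,\cE_1)\times_X\dots\times_X\Gr_X(m_r,\cE_r)
$$
is a composite of affine bundles. The $a$-th factor of $Y(c)$ is a
$\bbP^1$-bundle over $X$ if the $a$-th step of $c$ is diagonal, and is
$X$ otherwise.
\end{prop}

\begin{proof}
Over $S(c)$, the maps $\cP_a/\cP_{a-1}\to\cE_a$ are injective on
fibres. Conversely, take a flag with this property. On each fibre we
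have $\cP_a\cap\cV_{n_{a-1}}=\cP_{a-1}$, hence
$\cP_r\cap\cV_{n_a}=\cP_a$ by descending induction. So
$\cP_r/\cP_a\to\cV/\cV_{n_a}$ is the inclusion of a subbundle.
Therefore $\cP_r$ lies in $S(c)$ and $\cP_a=\cP_r\cap\cV_{n_a}$.

To factor $p$, start from subbundles $\cQ_a\subset\cE_a$ of rank $m_a$
and choose $\cP_1,\dots,\cP_r$ one after the other. Given $\cP_{a-1}$,
the choice of a $\cP_a$ with image $\cQ_a$ is the choice of a lift of
$\cQ_a\hookrightarrow\cE_a$ along the surjection
$\cV_{n_a}/\cP_{a-1}\to\cE_a$. These lifts form a torsor under
$\sHom(\cQ_a,\cV_{n_{a-1}}/\cP_{a-1})$.

Finally, $0<m_a<\operatorname{rk}\cE_a$ holds exactly for the diagonal
steps.
\end{proof}

The next statement explains the choice of the $l$-levels.

\begin{prop}
\label{zero_prop}
Let $L$ be a line bundle of parity $l$ on $G$, and let $c$ be an
$l$-chain with a diagonal step. Then
$\W^i(S(c),\omega_{S(c)/G}\otimes L)=0$ for all~$i$.
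\end{prop}

\begin{proof}
By Proposition~\ref{strata_prop}, $\omega_{S(c)/G}$ is the restriction
of~$\omega_{f_c}$. Substituting~\eqref{AB_eq} into~\eqref{can_eq}, we
find that $\omega_{S(c)/G}\otimes L$ has class $K+\sum_bk_bA_b$ in
$\Pic(S(c))/2$, where $K$ comes from $X$ and
$$
k_b\ =\ e_b+\sum_{a\geqslant b}m_a+n+l\ =\ e_b+d-d_{b-1}+n+l\
\equiv\ m_b+(n_b+e+l)\pmod 2\,.
$$
Let the $b$-th step be diagonal. Then $m_b=1$, so $k_b$ is odd
by~\eqref{two_eq}.

Each $A_a$ is pulled back from the $a$-th factor of $Y(c)$, where it is
the determinant of the tautological bundle. By (W1) and (W2), our
group is thus isomorphic to $\W^i(Y(c),K+\sum_ak_aA_a)$. View $Y(c)$
as the $\bbP^1$-bundle of $\cE_b$ over the product of the other
factors. Then $A_b=\cO(-1)$, while $K$ and the other $A_a$ come from
the base. Lemma~\ref{P1_lem} applies.
\end{proof}

\begin{nota}
\label{filt_not}
For two $l$-chains, write $c\leqslant c'$ if $d_a\leqslant d'_a$ for
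all~$a$. Number the $l$-chains $c_1,\dots,c_N$ so that
$c_i\leqslant c_j$ implies $i\leqslant j$, and put
$$
U_j=S(c_1)\cup\dots\cup S(c_j)\,.
$$
The points of type $\leqslant c$ form an open subset of $G$, by
semicontinuity of the rank, and $U_j$ is the union of these subsets
for $c=c_1,\dots,c_j$. So we have open subschemes
$\emptyset=U_0\subset U_1\subset\dots\subset U_N=G$, and $S(c_j)$ is a
closed subscheme of $U_j$ with complement~$U_{j-1}$.
\end{nota}

\begin{prop}
\label{cell_prop}
Let $\Lambda$ be even with $t(\Lambda)=l$, and let $c_\Lambda=c_j$.
Then $f_\Lambda$ restricts to an isomorphism from
$f_\Lambda^{-1}(U_j)$ onto~$S(c_j)$.
\end{prop}

\begin{proof}
Let $P$ be the image of a field-valued point of $\Fl(\Lambda)$. We
claim that
$$
\dim(P\cap\cV_{x+y})\geqslant x
\qquad\text{for every lattice point $(x,y)$ on the path of $\Lambda$.}
$$
This holds at $(0,0)$, and at the lower end of each vertical segment
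by definition of $\Fl(\Lambda)$. From these points it propagates to
the left along horizontal segments and upwards along vertical ones,
because $\dim(P\cap\cV_s)-\dim(P\cap\cV_{s-1})$ is always $0$ or~$1$.
The claim follows. So $P$ has type $\geqslant c_j$, and has type $c_j$
if it lies in~$U_j$. Since $f_\Lambda^{-1}(U_j)$ is reduced,
$f_\Lambda$ maps it into the subscheme~$S(c_j)$.

The lower end $(x,y)$ of a vertical segment is a turn or is $(d,e)$.
It is thus a point of $c_\Lambda$, by Lemma~\ref{even_lem}. Hence over
$S(c_j)$ the intersection $\cP\cap\cV_{x+y}$ is a subbundle of
rank~$x$. After any base change, it is then the only subbundle of rank
$x$ contained in both $\cP$ and $\cV_{x+y}$. These intersections
define the inverse morphism.
\end{proof}

\section{Main result}
\label{main_sec}

It remains to add the strata one at a time.

Let $L$ be a line bundle of parity $l$ on~$G$. For each even diagram
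$\Lambda$ with $t(\Lambda)=l$, choose a line bundle $K_\Lambda$ on $X$
and a rank one class
$$
v_\Lambda\in\W^0(G,L\otimes L_\Lambda^{-1}\otimes K_\Lambda^{-1})\,.
$$
Such choices exist: if $L$ is a power of $\Delta$ times a line bundle
$K$ from $X$, one can take
$K_\Lambda=K\otimes(\det\cV)^{\otimes-\rho(\Lambda)}$.

\begin{theo}
\label{main_thm}
For every $L$, every $i\in\bbZ$, and all choices made above and in
Definition~\ref{gen_def}, the homomorphism
\begin{align*}
\theta:\ \bigoplus_{\substack{\Lambda\text{ even}\\ t(\Lambda)=l}}
\W^{i-|\Lambda|}(X,K_\Lambda)&\longrightarrow\W^i(G,L)\\
(x_\Lambda)&\longmapsto
\sum_\Lambda v_\Lambda\cdot\pi^*(x_\Lambda)\cdot\phi(\Lambda)
\end{align*}
is bijective. In other words, the classes $\phi(\Lambda)$, for
$\Lambda$ even, are a total basis of the Witt groups of $G$ over~$X$.
\end{theo}

The second sentence is in the language of~\cite[\S\,3]{BC}, where the
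values of the maps $\theta$ are called linear combinations.
Surjectivity gives total generation, and injectivity for all choices
gives total independence.

\begin{proof}
We use Notation~\ref{filt_not}. Let $M^i_j$ be the sum of those
summands of the source for which $c_\Lambda\in\{c_1,\dots,c_j\}$. Let
$\theta_j:M^i_j\to\W^i(U_j,L)$ be $\theta$ followed by restriction
to~$U_j$. We prove by induction on $j$ that $\theta_j$ is bijective for
all~$i$. The case $j=0$ is trivial, and the case $j=N$ is the theorem.

Let $\iota:S=S(c_j)\to U_j$ be the closed immersion and $s$ its
codimension. The surjection $\theta_{j-1}$ factors through
$\W^i(G,L)$, so restriction from $U_j$ to $U_{j-1}$ is surjective in
every degree. Hence (W4) gives short exact sequences
\begin{equation}
\label{ses_eq}
0\to\W^{i-s}(S,\omega_\iota\otimes L)\xrightarrow{\ \iota_*\ }
\W^i(U_j,L)\longrightarrow\W^i(U_{j-1},L)\to0\,.
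\end{equation}

If $c_j$ has a diagonal step, then $M^i_j=M^i_{j-1}$, and the left term
of~\eqref{ses_eq} vanishes by Proposition~\ref{zero_prop}. So
$\theta_j$ is bijective.

Otherwise, Lemma~\ref{even_lem} gives a unique $\Lambda$ with
$c_j=c_\Lambda$, and
$$M^i_j=\W^{i-|\Lambda|}(X,K_\Lambda)\oplus M^i_{j-1}\,.$$
By Proposition~\ref{cell_prop} and (W3), we have $s=|\Lambda|$ and
$\phi(\Lambda)|_{U_j}=\iota_*(u)$ for a rank one class $u$ on~$S$. By
Proposition~\ref{strata_prop}, the structure morphism
$p:S\to Y(c_j)=X$ is a composite of affine bundles. For $x$ in the new
summand, the projection formula gives
$$
\theta_j(x)=\pm\,\iota_*\big(v_\Lambda|_S\cdot p^*(x)\cdot u\big)\,.
$$
By (W1) and (W2), the map $x\mapsto v_\Lambda|_S\cdot p^*(x)\cdot u$ is
an isomorphism onto the left term of~\eqref{ses_eq}. So $\theta_j$ maps
the new summand isomorphically onto the image of~$\iota_*$. The map it
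induces on the quotients is the bijection $\theta_{j-1}$. Hence
$\theta_j$ is bijective.
\end{proof}

\section{Corollaries and examples}
\label{final_sec}

Counting chains gives the last assertion of the Main Theorem.

\begin{coro}
\label{count_cor}
The basis has $2\binom{d'+e'}{d'}$ elements, where
$d'=\lfloor d/2\rfloor$ and $e'=\lfloor e/2\rfloor$.
\end{coro}

\begin{proof}
An $l$-chain without diagonal step amounts to a choice of vertical
steps of total length~$d$. By Lemma~\ref{even_lem}, the number of even
diagrams with $t(\Lambda)=l$ is therefore the coefficient of $z^d$ in
$\prod_a(1+z^{n_a-n_{a-1}})$. Add these polynomials for the two values
of~$l$. If $n=2k+1$, the sum is $2(1+z)(1+z^2)^k$, and $k=d'+e'$. If
$n=2k$, the sum is
$$
(1+z^2)^k+(1+z)^2(1+z^2)^{k-1}\ =\ 2(1+z^2)^k+2z(1+z^2)^{k-1},
$$
and $d'+e'$ equals $k$ for $d$ even and $k-1$ for $d$ odd. In each case
the coefficient of $z^d$ is $2\binom{d'+e'}{d'}$.
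\end{proof}

\begin{exam}
Let $d=e=2$. For $l=0$ we keep only $\cV_2$, and there are three
strata, given by $\dim(P\cap\cV_2)=0,1,2$. The middle one lies over a
product of two projective lines and contributes nothing. The others
give the diagrams $(0,0)$ and $(2,2)$, in shifts $0$ and~$4$. For
$l=1$ we keep $\cV_1$ and $\cV_3$, and there are four strata. Two of
them lie over the projective line of $\cV_3/\cV_1$. The other two give
the diagrams $(1,1)$ and $(2,0)$, both in shift~$2$.
\end{exam}

\begin{rema}
For line bundles of a given parity $l$, Theorem~\ref{main_thm} requires
only the subbundles $\cV_j$ for which $j$ is an $l$-level. The others
appear only in the first half of the proof of
Proposition~\ref{cell_prop}. That argument takes place over a field,
where any partial flag can be completed.
\end{rema}

\end{document}
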